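\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Sp{\mathbb S}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\e{\mathrm e}
\def\Im{\operatorname{Im}}

\title{Minimizers of Every Topological Charge for the Energy of Frustrated Magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the fourth-order energy of a frustrated magnet,
\begin{equation*}
E(m)=\int_{\R^d}\Big(|\Delta m|^2-\alpha|\nabla m|^2+h|m-p|^2+K(1-m_3^2)\Big)dx,\qquad m:\R^d\to\Sp^2,
\end{equation*}
where $d\in\{2,3\}$, $p=(0,0,1)$ and $\alpha^2<4\min\{h,h+K\}$. Maps of finite energy are classified by their degree if $d=2$ (skyrmions), and by their Hopf index if $d=3$ (hopfions). We prove that $E$ has a minimizer in every one of these classes, that the minimal energy is strictly subadditive, and that all minimizing sequences are precompact up to translations. We also find the exact exponential decay rate of the minimizers.
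\end{abstract}

\section{Introduction}

Magnets with competing exchange interactions carry particle-like textures, called skyrmions in the plane and hopfions in space. Their continuum theory rests on the following energy, which has received much attention in the last decade (cf. \cite{BM,Har,LM,Li,LH,Sut}):
\begin{equation}\label{E}
E(m)=\int_{\R^d}\Big(|\Delta m|^2-\alpha|\nabla m|^2+h|m-p|^2+K(1-m_3^2)\Big)dx,\qquad d\in\{2,3\}.
\end{equation}
Here $m:\R^d\to\Sp^2$ is the magnetization, $p=(0,0,1)$ is the direction of the applied field, $h$ is its strength, and $K\in\R$ is a uniaxial anisotropy. Frustration corresponds to $\alpha>0$, but we allow $\alpha$ to have either sign. We always assume that
\begin{equation}\label{ass}
\alpha^2<4\min\{h,\,h+K\}.
\end{equation}
For $K=0$ and $\alpha>0$, this says that the field exceeds the saturation value $\alpha^2/4$. The natural configuration space is
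\begin{equation*}
\M:=\big\{m:\R^d\to\Sp^2:\ m-p\in H^2(\R^d,\R^3)\big\}.
\end{equation*}
Each $m\in\M$ is continuous and tends to $p$ at infinity. It therefore has a topological charge $Q(m)\in\pi_d(\Sp^2)\cong\Z$, which is the degree for $d=2$ and the Hopf index for $d=3$. The ground states of charge $N$ are the minimizers of
\begin{equation}\label{inf}
I_N:=\inf\big\{E(m):\ m\in\M,\ Q(m)=N\big\},\qquad N\in\Z.
\end{equation}

A minimizing sequence of \eqref{inf} may break into pieces which drift apart and share the charge. As in the work of Esteban \cite{Est} on the Skyrme model, what has to be proved is the binding inequality
\begin{equation}\label{bind}
I_{q+q'}<I_q+I_{q'},\qquad q,q'\in\Z\setminus\{0\}.
\end{equation}
For the Faddeev model, Lin and Yang \cite{LY} circumvented \eqref{bind} by using the sublinear growth of the minimal energy. This gives minimizers for an infinite set of Hopf indices, without identifying the set.

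For frustrated magnets, solitons of various charges were computed in \cite{LM,LH,Sut}, and topological lower bounds on the energy were found by Harland \cite{Har}; see also \cite{RKB} for a related fourth-order model. The closest existence results, for energies of the type \eqref{E}, are recent. In the plane, Li \cite{Li} obtained skyrmions of unit degree, excluding splitting by comparing a radial test map with a topological lower bound. In space, Bacho and Melcher \cite{BM} obtained minimizers in infinitely many homotopy classes, and a hopfion of unit charge for strong fields. Both papers also study the limit of large fields. To our knowledge, it has remained open in both dimensions whether $I_N$ is attained for an arbitrary prescribed charge $N$.

Our starting point is the argument by which Chen, Guo and Wu \cite{CGW} found optimizers of the finite-rank Hardy-Lieb-Thirring inequality. They use a dichotomy lemma to describe the part of an optimizing sequence that escapes to infinity. That part is governed by a problem which is known to be attained \cite{FGL}, and its optimizer, used as a trial state, produces a strict gap that forbids the escape. For \eqref{inf}, the escaping part is governed by a problem $I_{q'}$ of smaller energy, and we may assume by induction that it is attained. Carrying out this plan leads to our first result.

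\begin{Theorem}\label{exist}
Let $d\in\{2,3\}$ and assume \eqref{ass}. Then $I_N$ is attained for every $N\in\Z$, and \eqref{bind} holds for all $q,q'\in\Z\setminus\{0\}$. Moreover, if $\{m_n\}$ is any minimizing sequence of $I_N$, then after translations and passing to a subsequence, $\|m_n-m\|_{H^2}\to0$ for some minimizer $m$.
\end{Theorem}

Two difficulties arise which are absent from \cite{CGW}. Firstly, the strict gap in \cite{CGW} comes from the sign of the Hardy potential. Here it must come from the interaction of two distant minimizers, which is exponentially small and oscillates with the distance (cf. \cite{LM,LH}). Secondly, nothing is known about the shape of these minimizers, so their leading interaction could a priori vanish. That the interaction of two solitons is bilinear in their far fields, and can be made attractive by rotating one of them, is the idea of \cite{MSS,PSZ} for Skyrme models. Exponentially small attraction was also used to prove binding in \cite{GLN}. We implement the idea without an asymptotic expansion. If \eqref{bind} failed, the interaction would decay so fast that its Fourier transform would be holomorphic across the nearest complex zeros of the linearized symbol. This would force the far field of one of the two minimizers to vanish, which our second result excludes.

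To state that result, we write for $m\in\M$
\begin{equation}\label{uv}
u:=m-p,\qquad v:=(m_1,m_2),\qquad\text{so that}\qquad u_3=-\tfrac12|u|^2,\quad 1-m_3^2=|v|^2 .
\end{equation}
Then $E(m)=B(u,u)$, where
\begin{equation*}
B(u,\phi):=\int_{\R^d}\Big(\Delta u\cdot\Delta\phi-\alpha\nabla u:\nabla\phi+h\,u\cdot\phi+K(u_1\phi_1+u_2\phi_2)\Big)dx.
\end{equation*}
By \eqref{ass} and Plancherel's theorem, $B$ is a scalar product on $H^2(\R^d,\R^3)$ which is equivalent to the usual one. We call $m\in\M$ a \emph{critical point} if
\begin{equation}\label{crit}
B(u,\phi)=B\big(u,(m\cdot\phi)m\big)\quad\text{for all }\phi\in H^2(\R^d,\R^3).
\end{equation}
Since $H^2(\R^d)$ is a Banach algebra, the variations $(m+t\phi)/|m+t\phi|$ show that every minimizer of \eqref{inf} is a critical point.

The linearization at $p$ is the operator $L:=\Delta^2+\alpha\Delta+h+K$. Its symbol is
\begin{equation}\label{P}
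P(\zeta)=(\zeta\cdot\zeta-k^2)(\zeta\cdot\zeta-\bar k^2),\qquad k:=\mu+i\kappa,
\end{equation}
where
\begin{equation*}
\mu:=\tfrac12\sqrt{2\sqrt{h+K}+\alpha}>0,\qquad \kappa:=\tfrac12\sqrt{2\sqrt{h+K}-\alpha}>0.
\end{equation*}
The dot product of complex vectors is always bilinear. We use the notation
\begin{equation*}
\hat g(\zeta):=\int_{\R^d}\e^{-i\zeta\cdot x}g(x)dx,\qquad \mathcal T_b:=\{\zeta\in\C^d:\ |\Im\zeta|<b\}.
\end{equation*}

\begin{Theorem}\label{analytic}
Let $d\in\{2,3\}$, assume \eqref{ass}, and let $m\in\M$ be a nonconstant critical point. Then $m$ is smooth, and there is a real function $\Lambda$ such that
\begin{equation}\label{EL}
B(u,\phi)=\int_{\R^d}\Lambda\,m\cdot\phi\,dx\quad\text{for all }\phi\in H^2(\R^d,\R^3),\qquad f:=Lv=\Lambda v.
\end{equation}
For every $0<\beta<\kappa$,
\begin{equation}\label{decay}
\sum_{|\gamma|\le3}|\partial^\gamma u(x)|\le C_\beta\e^{-\beta|x|},\qquad|\Lambda(x)|\le C_\beta\e^{-2\beta|x|}.
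\end{equation}
Moreover, the far-field amplitude
\begin{equation}\label{amp}
\A(\omega):=\hat f(k\omega)\in\C^2,\qquad\omega\in\Sp^{d-1},
\end{equation}
does not vanish identically, and $\int_{\R^d}\e^{\kappa|x|}|u|\,dx=\infty$.
\end{Theorem}

The essential assertion is $\A\not\equiv0$. Its proof combines the division of Fourier transforms by the symbol, which is classical for equations with constant coefficients \cite{Hor,Mal}, with the familiar fact that a quadratic nonlinearity doubles decay rates (cf. \cite{BL}). The same doubling inequality also provides the unique continuation that we need.

\begin{Remark}
For frustrated magnets with $K\le0$, and in particular for $K=0$, the assumption \eqref{ass} is optimal apart from the case of equality. Indeed, if $\alpha>0$ and $\alpha^2>4(h+K)$, then $\int\psi L\psi\,dx<0$ for some real $\psi\in C_c^\infty(\R^d)$. For small $t>0$, the normalization of $(t\psi,0,1)$ has charge zero and negative energy. Adding many copies of it to a map of charge $N$ which equals $p$ outside a ball gives $I_N=-\infty$. We do not treat the case of equality, nor energies whose fourth-order term is not rotation invariant.
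\end{Remark}

The rest of the paper has three parts. Section \ref{S2} shows that no charge escapes from a minimizing sequence, provided that the problems of smaller energy are attained. Section \ref{S3} derives Theorem \ref{exist} and identifies the large-field limit for every charge. Section \ref{S4}, which does not depend on the other two, contains the proof of Theorem \ref{analytic}.

\section{Tightness of the Topological Charge}\label{S2}

Both $E$ and $Q$ are invariant under translations. We shall also use the following standard properties of the degree and of the Hopf index (cf. \cite[Chapter 4]{Hat}), where $m,m'\in\M$.
\begin{itemize}
\item[(Q1)] If $m(x)\neq-m'(x)$ for all $x$, then $Q(m)=Q(m')$.
\item[(Q2)] If $m-p$ is supported in an open ball and $m'-p$ is supported outside its closure, then $Q(m+m'-p)=Q(m)+Q(m')$.
\item[(Q3)] For $S\in O(d)$ and $T\in O(2)$, the map $m^{S,T}(x):=\big(Tv(Sx),m_3(Sx)\big)$ has the same energy as $m$, and its charge is $\det S\,(\det T)^{d-1}Q(m)$.
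\end{itemize}
Every class contains a smooth map equal to $p$ outside a ball, so that $I_N<\infty$. By (Q1), a map of nonzero charge takes the value $-p$. Since $E(m)\ge c\|u\|_\infty^2$, there is $c_0>0$ such that
\begin{equation}\label{c0}
I_0=0,\qquad I_N\ge c_0\quad\text{for all }N\neq0.
\end{equation}
The goal of this section is the following statement.

\begin{Proposition}\label{tight}
Let $N\ne0$, and suppose that $I_q$ is attained for every $q\in\Z$ with $I_q\le I_N-c_0$. Let $\{m_n\}$ be a minimizing sequence of $I_N$. Then after translations and passing to a subsequence, $m_n-p\rightharpoonup m-p$ weakly in $H^2$, where $m\in\M$ and $Q(m)=N$.
\end{Proposition}

We begin with a dichotomy lemma in the spirit of \cite{Lions}, which takes the place of the spectral dichotomy of \cite{CGW}.

\begin{Lemma}\label{dich}
We have $I_{q+q'}\le I_q+I_{q'}$ for all $q,q'\in\Z$. If $N\neq0$ and $\{m_n\}$ is a minimizing sequence of $I_N$, then after translations and passing to a subsequence, $m_n-p\rightharpoonup m-p$ weakly in $H^2$, where $m\in\M$ satisfies
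\begin{equation}\label{split}
q:=Q(m)\ne0,\qquad E(m)=I_q,\qquad I_N=I_q+I_{N-q}.
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[1/3,\infty)$. For $R\ge1$, put
\begin{equation*}
\chi_R^-(x):=\vartheta(|x|-R),\quad\chi_R^+(x):=\vartheta(R+1-|x|),\quad D_R:=\{R\le|x|\le R+1\}.
\end{equation*}
If $m\in\M$ satisfies $|u|\le1/2$ on $D_R$, we define
\begin{equation*}
m_R^\pm:=\frac{p+\chi_R^\pm u}{|p+\chi_R^\pm u|}\in\M,\qquad\varrho_u:=|u|^2+|\nabla u|^2+|\nabla^2u|^2+|\nabla u|^4.
\end{equation*}
The map $m_R^-+m_R^+-p$ equals $m$ outside $D_R$, and on $D_R$ both maps lie in the open upper hemisphere. By (Q1), (Q2) and the chain rule,
\begin{equation}\label{cut}
Q(m)=Q(m_R^-)+Q(m_R^+),\qquad\big|E(m)-E(m_R^-)-E(m_R^+)\big|\le C\int_{D_R}\varrho_u\,dx,
\end{equation}
where $C$ is independent of $R$ and $m$. Note that $\int\varrho_u\,dx$ is bounded in terms of $\|u\|_{H^2}$.

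For fixed $m$ and $R\to\infty$, we have $Q(m_R^+)=0$ eventually and $E(m_R^+)\to0$. Hence $m_R^-$, which equals $p$ outside a ball, has charge $Q(m)$ and energy $E(m)+o(1)$. Placing two such maps in disjoint balls and using (Q2), we obtain $I_{q+q'}\le I_q+I_{q'}$.

Now let $\{m_n\}$ be a minimizing sequence of $I_N$ with $N\ne0$, and put $u_n:=m_n-p$. After translations we have $m_n(0)=-p$. Since $\{u_n\}$ is bounded in $H^2$, a subsequence converges weakly in $H^2$ and locally uniformly. The limit has the form $m-p$ with $m\in\M$ and $m(0)=-p$. Choose integers $\rho_n\to\infty$ so slowly that $\sup_{|x|\le2\rho_n}|m_n-m|\to0$. There are integers $R_n\in[\rho_n,2\rho_n-1]$ such that
\begin{equation*}
\int_{D_{R_n}}\varrho_{u_n}dx\le C/\rho_n\to0,\qquad\text{and also}\qquad\sup_{D_{R_n}}|u_n|\to0.
\end{equation*}
Let $m_n^\pm:=(m_n)^\pm_{R_n}$. Then $m_n^-\to m$ uniformly on $\R^d$, and $m_n^--p$ is bounded in $H^2$. Therefore $\liminf E(m_n^-)\ge E(m)$, and $Q(m_n^-)=Q(m)=:q$ for large $n$. By \eqref{cut}, we have $Q(m_n^+)=N-q$ and
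\begin{equation*}
I_N=\lim_{n\to\infty}\big(E(m_n^-)+E(m_n^+)\big)\ge E(m)+I_{N-q}\ge I_q+I_{N-q}\ge I_N.
\end{equation*}
Equality thus holds throughout. Finally, $I_q=E(m)>0$ because $m$ is nonconstant, and so $q\ne0$.\qed

\subsection{Proof of Proposition \ref{tight}}

With Lemma \ref{dich} at hand, it remains to produce the strict gap.

\vspace{.1cm}
\noindent{\bf Proof of Proposition \ref{tight}.} The argument has three steps.

\vspace{.1cm}
{\it Step 1.} Let $m,m'\in\M$ be nonconstant critical points. The quantities which Theorem \ref{analytic} attaches to $m'$ will carry a prime. We claim that for all large $|y|$, there is $m_y\in\M$ with $Q(m_y)=Q(m)+Q(m')$ and
\begin{equation}\label{exp}
E(m_y)=E(m)+E(m')-2J(y)+O\big(\e^{-\frac32\kappa|y|}\big),\qquad J(y):=\int_{\R^d}f(x)\cdot v'(x-y)\,dx.
\end{equation}

Set
\begin{equation*}
w:=u'(\cdot-y),\quad\Lambda'_y:=\Lambda'(\cdot-y),\quad s:=u\cdot w,\quad\varpi(x):=\e^{-\frac78\kappa(|x|+|x-y|)}.
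\end{equation*}
Since $|x|+|x-y|\ge\max\{|x|,|y|\}$, we have
\begin{equation}\label{varpi}
\varpi\le\e^{-\frac78\kappa|y|},\qquad\int_{\R^d}\varpi^2dx\le C\e^{-\frac32\kappa|y|}.
\end{equation}
By \eqref{decay} with $\beta=7\kappa/8$,
\begin{equation}\label{small}
\sum_{|\gamma|\le2}|\partial^\gamma s|\le C\varpi,\qquad|\Lambda||w|^2+|\Lambda_y'||u|^2\le C\varpi^2.
\end{equation}
In particular, $|s|\le1/4$ for large $|y|$. From $|p+u|=|p+w|=1$ we get $|p+u+w|^2=1+2s$. We may thus define $m_y:=(p+u+w)/|p+u+w|$, and
\begin{equation*}
m_y-p=u+w+r,\qquad r:=g(s)(p+u+w),\qquad g(s):=(1+2s)^{-1/2}-1=-s+O(s^2).
\end{equation*}
For a large fixed $R$ and all large $|y|$, the map $m_y$ is uniformly close to $m_R^-+(m')_R^-(\cdot-y)-p$. Hence $Q(m_y)=Q(m)+Q(m')$ by (Q1) and (Q2).

We write $\approx$ for equality up to $O(\e^{-3\kappa|y|/2})$. By \eqref{varpi} and \eqref{small}, we have $B(r,r)\approx0$. Using \eqref{uv}, \eqref{small} and the equation \eqref{EL} for $m$ and for $m'(\cdot-y)=p+w$, we find
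\begin{align*}
B(w,u)&=\int_{\R^d}\Lambda_y'\big(s-\tfrac12|u|^2\big)dx\approx\int_{\R^d}\Lambda_y's\,dx,\\
B(w,r)&=\int_{\R^d}\Lambda_y'\,g(s)\big(1+(p+w)\cdot u\big)dx\approx-\int_{\R^d}\Lambda_y's\,dx,\\
B(u,r)&=\int_{\R^d}\Lambda\,g(s)\big(1+(p+u)\cdot w\big)dx\approx-\int_{\R^d}\Lambda s\,dx.
\end{align*}
Moreover, $\Lambda s=f\cdot v'(\cdot-y)+\Lambda u_3w_3$, and $|\Lambda u_3w_3|\le|\Lambda||w|^2$. Thus $\int\Lambda s\,dx\approx J(y)$. Expanding $E(m_y)=B(u+w+r,u+w+r)$ now gives \eqref{exp}.

\vspace{.1cm}
{\it Step 2.} We claim that
\begin{equation}\label{gap}
I_{q+q'}<I_q+I_{q'}\quad\text{whenever $q,q'\neq0$ and both $I_q$ and $I_{q'}$ are attained.}
\end{equation}
Suppose instead that $I_{q+q'}=I_q+I_{q'}$, and let $m$ and $m'$ be minimizers of $I_q$ and $I_{q'}$. By Theorem \ref{analytic}, there are $\omega,\omega'\in\Sp^{d-1}$ such that
\begin{equation}\label{nz}
\A(\omega)\neq0,\qquad\A'(\omega')\ne0.
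\end{equation}
Fix any $T\in O(2)$. Since $d\ge2$, we can choose $S\in O(d)$ with $S\omega=-\omega'$ and $\det S=(\det T)^{d-1}$. As $\det(-T)=\det T$, property (Q3) shows that both $(m')^{S,T}$ and $(m')^{S,-T}$ are minimizers of $I_{q'}$. When they are used in place of $m'$ in Step 1, the interaction becomes $J_T$ and $-J_T$, respectively, where
\begin{equation*}
J_T(y):=\int_{\R^d}f(x)\cdot Tv'\big(S(x-y)\big)dx.
\end{equation*}
In both cases $E(m_y)\ge I_{q+q'}=E(m)+E(m')$. Since $J_T$ is bounded, \eqref{exp} yields
\begin{equation*}
|J_T(y)|\le C\e^{-\frac32\kappa|y|}\quad\text{for all }y\in\R^d.
\end{equation*}
Consequently, $\hat J_T$ is holomorphic in $\mathcal T_{3\kappa/2}$. By \eqref{decay}, so are $\hat f$ and $\hat f'$. The equation $Lv'=f'$ gives
\begin{equation*}
P(\zeta)\hat J_T(\zeta)=\hat f(\zeta)\cdot T\hat f'(-S\zeta)
\end{equation*}
for real $\zeta$, and hence for all $\zeta\in\mathcal T_{3\kappa/2}$. The point $\zeta=k\omega$ belongs to this tube and is a zero of $P$. Therefore
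\begin{equation*}
\A(\omega)\cdot T\A'(\omega')=0\quad\text{for every }T\in O(2).
\end{equation*}
The group $O(2)$ spans the space of all real $2\times2$ matrices. It follows that $\A_a(\omega)\A'_b(\omega')=0$ for all $a,b\in\{1,2\}$, which contradicts \eqref{nz}. This proves \eqref{gap}.

\vspace{.1cm}
{\it Step 3.} Let $m$ and $q$ be given by Lemma \ref{dich}, and suppose that $q':=N-q\neq0$. By \eqref{split} and \eqref{c0}, we have $I_{q'}=I_N-I_q\le I_N-c_0$, so that $I_{q'}$ is attained by hypothesis. Since $I_q$ is attained by $m$, \eqref{gap} gives $I_N<I_q+I_{q'}$, in contradiction with \eqref{split}. Hence $Q(m)=N$, and Proposition \ref{tight} is proved.\qed

\section{Existence of Minimizers}\label{S3}

In this section we remove the hypothesis of Proposition \ref{tight}. We first note that conservation of the charge implies strong convergence.

\begin{Lemma}\label{strong}
Let $\{m_n\}$ be a minimizing sequence of $I_N$ such that $m_n-p\rightharpoonup m-p$ weakly in $H^2$, where $Q(m)=N$. Then $m$ is a minimizer of $I_N$, and $\|m_n-m\|_{H^2}\to0$.
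\end{Lemma}

\noindent{\bf Proof.} Weak convergence gives
\begin{equation*}
0\le\lim_{n\to\infty}B(m_n-m,m_n-m)=I_N-E(m)\le0.
\end{equation*}
Both assertions follow.\qed

\vspace{.1cm}
\noindent{\bf Proof of Theorem \ref{exist}.} We show by induction on $j\ge1$ that $I_N$ is attained whenever $I_N<jc_0$. For $j=1$, \eqref{c0} leaves only $N=0$, where $m\equiv p$ is the minimizer. Assume the assertion for $j$, and let $N\neq0$ satisfy $I_N<(j+1)c_0$. Every $q$ with $I_q\le I_N-c_0$ satisfies $I_q<jc_0$, so that Proposition \ref{tight} applies. By Lemma \ref{strong}, $I_N$ is attained.

Since each $I_N$ is finite, all of them are attained, and \eqref{bind} follows from \eqref{gap}. The hypothesis of Proposition \ref{tight} now holds for every $N\neq0$, and Lemma \ref{strong} gives the convergence of minimizing sequences. For $N=0$, every minimizing sequence tends to $p$ by the coercivity of $B$.\qed

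\vspace{.1cm}
The case $\alpha=K=0$, $h=1$ is included in Theorem \ref{exist}. We denote its energy and its infima by $E^\infty$ and $I_N^\infty$. They describe the large-field limit for every charge.

\begin{Corollary}
Fix $\alpha,K\in\R$ and $N\in\Z$. Let $h_n\to\infty$, and let $m_n$ be a minimizer of \eqref{inf} with $h=h_n$. Then $h_n^{d/4-1}E(m_n)\to I^\infty_N$. Moreover, after translations and passing to a subsequence, $m_n(h_n^{-1/4}\cdot)$ converges in $H^2$ to a minimizer of $I_N^\infty$.
\end{Corollary}

\noindent{\bf Proof.} For $m\in\M$, put $\tilde m:=m(h^{-1/4}\cdot)$. Since $\int|\nabla\tilde m|^2dx\le\frac12E^\infty(\tilde m)$, a change of variables gives
\begin{equation*}
\big|h^{d/4-1}E(m)-E^\infty(\tilde m)\big|\le\Big(\frac{|\alpha|}{2\sqrt h}+\frac{|K|}h\Big)E^\infty(\tilde m).
\end{equation*}
This proves the convergence of the energies, and it shows that $\{\tilde m_n\}$ is a minimizing sequence of $I_N^\infty$. Theorem \ref{exist} then applies.\qed

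\section{Analytical Properties of Minimizers}\label{S4}

This section is devoted to Theorem \ref{analytic}. Throughout, $m\in\M$ is a critical point, and repeated indices are summed. We first establish the equation and the decay.

\begin{Lemma}\label{reg}
We have $u\in H^j$ for every $j$. Both \eqref{EL} and \eqref{decay} hold with $\Lambda:=\Gamma_0-\partial_i\Gamma_i$, where
\begin{equation}\label{Gamma}
\begin{split}
\Gamma_0&:=|\Delta u|^2-\alpha|\nabla u|^2+\tfrac h2|u|^2+K|v|^2,\\
\Gamma_i&:=2\,\partial_i\partial_lu\cdot\partial_lu+2\,\Delta u\cdot\partial_iu,\qquad i=1,\cdots,d.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{M}
M(\eta):=\|\e^{\eta\cdot x}u\|_{H^4}
\end{equation}
is locally bounded on $\{\eta\in\R^d:\ |\eta|<\kappa\}$.
\end{Lemma}

\noindent{\bf Proof.} We have $m\cdot\partial_im=0$, $m\cdot\Delta m=-|\nabla m|^2$ and $u\cdot m=|u|^2/2$. One integration by parts therefore gives
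\begin{equation*}
B(u,\psi m)=\int_{\R^d}(\Gamma_0\psi+\Gamma_i\partial_i\psi)\,dx\quad\text{for all }\psi\in H^2(\R^d,\R).
\end{equation*}
Taking $\psi=m\cdot\phi$ and using \eqref{crit} and \eqref{uv}, we obtain in the sense of distributions
\begin{equation}\label{LF}
Lu=F:=-\partial_i(\Gamma_im)+\Gamma_i\partial_im+\Gamma_0m-\tfrac K2|u|^2p.
\end{equation}

The operator $L$ is an isomorphism from $H^{t+4}$ onto $H^t$ for all $t\in\R$, and we apply Sobolev's embeddings for $d\le3$. From $u\in H^2$ we get $\Gamma_i\in L^{3/2}\subset H^{-1/2}$, while the last three terms of $F$ lie in $L^1\subset H^{-7/4}$. Hence $u\in H^{9/4}$, so that $\nabla^2u\in L^{12/5}$ and $\nabla u\in L^2\cap L^{12}$. Now $\Gamma_i\in L^2$, and the last three terms of $F$ lie in $L^{6/5}\subset H^{-1}$. Hence $u\in H^3$. It follows that $\Lambda\in L^2$, that \eqref{EL} holds, and that
\begin{equation*}
F=\Lambda m-\tfrac K2|u|^2p\in L^2.
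\end{equation*}
Thus $u\in H^4$. If $u\in H^j$ with $j\ge4$, then $F\in H^{j-3}$ and so $u\in H^{j+1}$. This proves the regularity.

In particular, $U:=\sum_{|\gamma|\le3}|\partial^\gamma u|$ is bounded and tends to zero at infinity, and $|\Lambda|+|F|\le CU^2$. By \eqref{P}, we have $u=G*F$, where $G=\Im G_k/\Im(k^2)$ and
\begin{equation*}
G_k(x)=\tfrac i4H_0^{(1)}(k|x|)\ \text{ if }d=2,\qquad G_k(x)=\frac{\e^{ik|x|}}{4\pi|x|}\ \text{ if }d=3.
\end{equation*}
The derivatives of $G$ up to order three are $O(|x|^{1-d})$ at the origin and $O(\e^{-\kappa|x|})$ at infinity. They are thus integrable against $\e^{\beta|x|}$ for $0<\beta<\kappa$. The bounded weights $\theta_n(x):=\e^{\beta\min\{|x|,n\}}$ satisfy $\theta_n(x)\le\e^{\beta|x-y|}\theta_n(y)$. Therefore, for every $R>0$,
\begin{equation*}
\|\theta_nU\|_\infty\le C_\beta\|\theta_nU^2\|_\infty\le C_\beta\e^{\beta R}\|U\|_\infty^2+C_\beta\Big(\sup_{|x|\ge R}U\Big)\|\theta_nU\|_\infty .
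\end{equation*}
We fix $R$ so large that the last term can be absorbed, and let $n\to\infty$. This gives \eqref{decay}. Finally, \eqref{decay} and \eqref{LF} bound $\e^{\eta\cdot x}u$ and $\Delta^2(\e^{\eta\cdot x}u)$ in $L^2$, locally uniformly for $|\eta|<\kappa$, which is the assertion on $M$.\qed

\vspace{.1cm}
The next lemma shows that a vanishing amplitude allows the decay rate to be doubled indefinitely. Let $\nu:=(1,0,\cdots,0)\in\R^d$.

\begin{Lemma}\label{double}
Suppose that $\A\equiv0$. Then $M$ is locally bounded on $\R^d$, and
\begin{equation}\label{dbl}
M(\tau\nu)\le C\tau^8\sup_{|t|\le1}M\Big(\frac{\tau+t}2\,\nu\Big)^2\quad\text{for all }\tau\ge1,
\end{equation}
where $C$ depends only on $d,\alpha,h$ and $K$.
\end{Lemma}

\noindent{\bf Proof.} Assume that $M$ is locally bounded on $\{|\eta|<b\}$ for some $b\ge\kappa$. We shall prove the same for $2b$. By Lemma \ref{reg} this holds for $b=\kappa$, so that induction gives local boundedness on $\R^d$.

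By \eqref{Gamma}, $\Lambda$ is a linear combination of products $\partial^\gamma u_a\,\partial^{\gamma'}u_{a'}$ with $|\gamma|+|\gamma'|\le4$ and $|\gamma'|\le2$. Recall that $|f|\le|\Lambda|$ and $u_3=-|u|^2/2$, and that $H^4$ is an algebra which embeds into $W^{2,\infty}$. Hence, for $|\eta|<2b$,
\begin{equation}\label{quad}
\|\e^{\eta\cdot x}f\|_2\le C(1+|\eta|)^4M(\eta/2)^2,\qquad\|\e^{\eta\cdot x}u_3\|_{H^4}\le CM(\eta/2)^2.
\end{equation}
In particular, $\hat f$ is holomorphic in $\mathcal T_{2b}$.

We claim that $\hat f$ vanishes at every zero of $P$ in $\mathcal T_{2b}$. Let $\zeta\in\mathcal T_{2b}$ satisfy $\zeta\cdot\zeta=k^2$. Separating the real and imaginary parts of $\zeta/k$, we can write $\zeta=k(\cosh\sigma\,\omega+i\sinh\sigma\,\omega')$ with $\sigma\ge0$ and orthonormal $\omega,\omega'\in\R^d$. The entire function
\begin{equation*}
Z(z):=k(\cos z\;\omega+\sin z\;\omega'),\qquad z\in\C,
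\end{equation*}
satisfies $Z(i\sigma)=\zeta$ and
\begin{equation*}
|\Im Z(z)|^2=\kappa^2\cosh^2(\Im z)+\mu^2\sinh^2(\Im z).
\end{equation*}
Thus $\hat f\circ Z$ is holomorphic in a strip $|\Im z|<\sigma+\epsilon$. It vanishes for real $z$, because $\A\equiv0$, and hence $\hat f(\zeta)=0$. If instead $\zeta\cdot\zeta=\bar k^2$, we apply this conclusion to $-\bar\zeta$ and use that $f$ is real, so that $\hat f(-\bar\zeta)=\overline{\hat f(\zeta)}$. The claim is proved.

Since $k^2\neq\bar k^2$, the gradient of $P$ does not vanish on the zero set of $P$. Therefore $\Phi:=\hat f/P$ extends holomorphically to $\mathcal T_{2b}$, and $\Phi=\hat v$ on $\R^d$.

We estimate $\Phi$ by Malgrange's device \cite{Mal}. Let $0<\delta\le1$ and $|\Im\zeta|+\delta<2b$. The polynomial $z\mapsto P(\zeta+z\nu)=\prod_{l=1}^4(z-z_l)$ is monic. On the circle $|z|=\delta$, it has the same modulus as $\prod_{l=1}^4(\delta-\bar z_lz/\delta)$, whose value at $z=0$ is $\delta^4$. The mean value property therefore gives
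\begin{equation*}
\delta^4|\Phi(\zeta)|\le\frac1{2\pi}\int_0^{2\pi}\big|\hat f(\zeta+\delta\e^{it}\nu)\big|dt.
\end{equation*}
We use this bound for $\zeta=\xi+i\eta$ when $|\xi|\le C_0(1+|\eta|)$. Here $C_0$ is chosen so that $|P(\xi+i\eta)|\ge|\xi|^4/2$ for all other $\xi$. Plancherel's theorem yields
\begin{equation}\label{div}
\big\|(1+|\xi|)^4\Phi(\xi+i\eta)\big\|_{L^2_\xi}\le C\delta^{-4}(1+|\eta|)^4\sup_{|t|\le\delta}\|\e^{(\eta+t\nu)\cdot x}f\|_2 .
\end{equation}

Thus $\Phi$ is holomorphic in each tube $\mathcal T_{b'}$ with $b'<2b$, and $\sup_{|\eta|<b'}\|\Phi(\cdot+i\eta)\|_2<\infty$. By the Paley-Wiener theorem for tubes \cite[Chapter III, Theorem 2.3]{SW}, such a function is the Fourier-Laplace transform of a single function, which here must be $v$. In other words, $\e^{\eta\cdot x}v\in L^2$, and its Fourier transform is $\Phi(\cdot+i\eta)$. Combining \eqref{quad} with \eqref{div}, we conclude that
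\begin{equation*}
M(\eta)\le C\delta^{-4}(1+|\eta|)^8\sup_{|t|\le\delta}M\Big(\frac{\eta+t\nu}2\Big)^2\quad\text{whenever }|\eta|+\delta<2b,
\end{equation*}
where $C$ depends only on $d,\alpha,h$ and $K$. This completes the induction. The choice $\eta=\tau\nu$ and $\delta=1$ then gives \eqref{dbl}.\qed

\vspace{.15cm}
\noindent{\bf Proof of Theorem \ref{analytic}.} In view of Lemma \ref{reg}, only the last two assertions remain. Suppose that $m$ is nonconstant and that $\A\equiv0$. For every $R\in\R$, the translate $m(\cdot+R\nu)$ is again a critical point with vanishing amplitude. Hence \eqref{dbl} holds, with the same constant, for
\begin{equation*}
M_R(\tau):=\|\e^{\tau x_1}u(\cdot+R\nu)\|_{H^4}=\e^{-\tau R}M(\tau\nu).
\end{equation*}
Given $\tau_0\ge2$, put $\tau_j:=2^j\tau_0$ and $a_j:=\sup_{|\tau-\tau_j|\le1}M_R(\tau)$. Then $a_{j+1}\le C_1\tau_j^8a_j^2$, where $C_1$ is independent of $j$, $R$ and $\tau_0$. The numbers $b_j:=2^8C_1\tau_j^8a_j$ therefore satisfy $b_{j+1}\le b_j^2$.

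If $b_0<1$, choose $c>0$ with $b_0\le\e^{-c\tau_0}$. Then $b_j\le\e^{-c\tau_j}$, so that $\|\e^{\tau_j(x_1-R+c)}u\|_2$ stays bounded as $j\to\infty$. We have thus shown that
\begin{equation}\label{imp}
b_0<1\quad\Longrightarrow\quad u=0\ \text{ in }\{x_1>R-c\}\ \text{ for some }c>0.
\end{equation}

We first take $\tau_0=2$. Then $b_0<1$ for large $R$, and hence
\begin{equation*}
R_*:=\sup\{x_1:\ x\in\operatorname{supp}u\}
\end{equation*}
is finite. We next take $R=R_*$. If $\phi\in H^1(\R^d)$ vanishes for $x_1>0$, then
\begin{equation*}
\|\e^{\tau x_1}\partial_1\phi\|_2=\|(\partial_1-\tau)(\e^{\tau x_1}\phi)\|_2\ge\tau\|\e^{\tau x_1}\phi\|_2,\qquad\tau>0.
\end{equation*}
We apply this inequality thirteen times to each $\partial^\gamma u(\cdot+R_*\nu)$ with $|\gamma|\le4$, and obtain
\begin{equation*}
M_{R_*}(\tau)\le C\tau^{-9}\|u\|_{H^{17}}\quad\text{for all }\tau\ge1.
\end{equation*}
Hence $b_0\le C/\tau_0<1$ for large $\tau_0$. Now \eqref{imp} contradicts the definition of $R_*$. This proves that $\A\not\equiv0$.

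Finally, suppose that $\e^{\kappa|x|}u\in L^1$. Then $\hat v$ is holomorphic in $\mathcal T_\kappa$ and continuous on its closure, where it satisfies $\hat f=P\hat v$. This gives $\A(\omega)=P(k\omega)\hat v(k\omega)=0$ for every $\omega\in\Sp^{d-1}$, which has just been excluded. The proof of Theorem \ref{analytic} is complete.\qed

\end{document}
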